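\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The Optimal Stable Resolution Limit of Total Variation Regularization for Spike Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An estimator for spike deconvolution is support stable if, under small noise, it returns the correct number of point sources with an error proportional to the noise. Ferreira Da Costa and Chi proposed a separation $\gamma^\star/N$ above which the Beurling-LASSO is support stable for two sources. Here $N$ is the number of samples, and $\gamma^\star$ depends on the point spread function (PSF); their smallest value is $1.132$. We show that total variation regularization with a suitable convex data fidelity term is support stable at separation $\gamma/(N-1)$ for every $\gamma>1$, every $N\geq5$ and every PSF whose sampled spectrum does not vanish. The constant $1$ is optimal. More generally, for any number of sources below $N/2$, the stable resolution limit equals the noiseless one. The change of fidelity is needed: with least squares, the limit exceeds $1$ by an absolute constant for every real PSF. We also give a necessary and sufficient condition for the stability of the least-squares estimator for two sources. It shows that the earlier formula for $\gamma^\star$ can fail, by an arbitrarily large factor, when the amplitudes are complex.
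\end{abstract}

\section{Introduction}\label{sec:intro}

Spike deconvolution asks for the positions and amplitudes of point sources that have been blurred by a band-limited point spread function (PSF) and perturbed by noise. In microscopy, radar and spectral analysis, the number of sources is itself part of the answer. One therefore wants an estimator that neither splits a source nor invents one when the noise is small. This property is called \emph{support stability}.

Total variation (TV) minimization recovers separated sources exactly from noiseless data \cite{CF,FG}. Its usual noisy version, the Beurling-LASSO \cite{DG}, can lose support stability even where noiseless recovery is exact \cite{DP}. Ferreira Da Costa and Chi \cite{FC} quantified this loss for two sources through a PSF-dependent \emph{stable resolution limit}. We show that the loss comes from the least-squares fidelity term. No real PSF removes it, whereas another convex fidelity term does.

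\subsection{Observation model}

The ground truth is a complex measure on $\T=\R/\mathbb Z$,
\[
\mu_\star=\sum_{s=1}^S c_s\delta_{t_s},\qquad c_s\neq0,
\]
with distinct locations $t_s$ and signs $\sigma_s=c_s/|c_s|$. Its separation $\Delta$ is the smallest distance on $\T$ between two locations, with $\Delta=1$ if $S=1$. When $S=2$, its relative phase is $\theta=|\arg(c_2/c_1)|\in[0,\pi]$. By a measure \emph{near} $\mu_\star$ we mean one with $S$ spikes whose locations and amplitudes lie in a small enough neighborhood of those of $\mu_\star$.

The PSF $g\in L^2(\R)$ has a Fourier transform $G$ supported in $[-\frac12,\frac12]$; other bandwidths reduce to this one by dilation. With $N=2n+1$ and $g_k=G(k/N)$, we observe
\[
z=\Phi\mu_\star+w\in\C^N,\qquad (\Phi\mu)_k=g_k\int_\T e^{-2\pi ikt}\dd\mu(t),\quad |k|\le n.
\]

\subsection{Reconstruction by total variation regularization}

We say that $\mu_\star$ is \emph{exactly recovered} if it is the unique solution of
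\begin{equation}\label{eq:P0}
\min_\mu\ \|\mu\|_\TV\quad\text{s.t.}\quad\Phi\mu=\Phi\mu_\star .
\end{equation}
For noisy data, a norm $\|\cdot\|$ on $\C^N$ and a parameter $\lambda>0$ define the estimator
\begin{equation}\label{eq:P}
\min_\mu\ \tfrac12\|z-\Phi\mu\|^2+\lambda\|\mu\|_\TV .
\end{equation}
The Euclidean norm gives the Beurling-LASSO. When no $g_k$ vanishes, we also use, for an even integer $q\ge2$ and $q'=q/(q-1)$, the norm
\begin{equation}\label{eq:norm}
\|r\|_{[q]}=\min\big\{\|f\|_{L^{q'}(\T)}:\ \Phi f=r\big\}.
\end{equation}
We call \eqref{eq:P} with this norm the \emph{$q$-Beurling-LASSO}. It explains the data by a sparse measure plus a density that is penalized in $L^{q'}$. The dual norm of \eqref{eq:norm} is $p\mapsto\|\Phi^*p\|_{L^q}$, so the dual problem is the finite-dimensional convex program
\[
\max_{p\in\C^N}\ \Re(p^*z)-\tfrac\lambda2\|\Phi^*p\|_{L^q}^2\quad\text{s.t.}\quad\|\Phi^*p\|_\infty\le1 .
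\]
For $q=2$ and the ideal low-pass filter ($g_k=1$), this is the usual Beurling-LASSO.

\subsection{Resolution limits}

We use the notion of stability of \cite{DP,FC}.

\begin{defn}[Support stability]
The estimator \eqref{eq:P} is support stable at $\mu_\star$ if there are $\alpha,\eta,C>0$ with the following property. Whenever $0<\|w\|_2\le\eta$ and $\lambda=\|w\|_2/\alpha$, the solution is unique and has the form $\sum_{s=1}^S\hat c_s\delta_{\hat t_s}$, with $|\hat c_s-c_s|+|\hat t_s-t_s|\le C\|w\|_2$ for all $s$.
\end{defn}

The \emph{noiseless resolution limit} $\Delta_0(n,S)$ is the infimum of the $\delta>0$ such that every measure with $S$ spikes and $\Delta>\delta$ is exactly recovered. The question is how close to $\Delta_0$ one can have support stability.

\subsection{Overview of the main result}

The main theorem of \cite{FC} states that, for a regular PSF and large $N$, the Beurling-LASSO is support stable for two spikes when $\Delta>\gamma^\star/N$. The values reported there are $\gamma^\star=1.132$, $1.253$ and $1.449$ for the ideal, circular and triangular low-pass filters. We replace all of them by the optimal constant.

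\begin{thm}[main result, informal statement]
Suppose that no $g_k$ vanishes and that $S\le n$. For every $\delta>\Delta_0(n,S)$ and all large $q$, the $q$-Beurling-LASSO is support stable whenever $\Delta\ge\delta$. No norm achieves this for $\delta<\Delta_0(n,S)$. For two spikes, $\Delta_0=1/(N-1)$, and the exponent needed at separation $\gamma/(N-1)$ depends only on $\gamma>1$.
\end{thm}

Three further results concern the Beurling-LASSO itself, with two spikes.
\begin{itemize}
\item Theorem~\ref{thm:ls} gives an explicit necessary and sufficient condition for support stability at finite $N$, and its limit as $N\to\infty$.
\item Theorem~\ref{thm:counter} shows that this condition cannot be replaced by the one in \cite{FC}. For complex amplitudes, the main theorem of that paper is false as stated.
\item Theorem~\ref{thm:gap} shows that no real PSF brings the least-squares limit arbitrarily close to the noiseless one.
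\end{itemize}

\subsection{Connections to related works}

Exact recovery was proved for $\Delta\ge2/n$ in \cite{CF} and for $\Delta\ge1.26/n$ in \cite{FG}, in both cases for large $n$. The obstruction at $1/(2n)$ for opposite signs appears in \cite{DP}; see also \cite{Co} for the noiseless problem with two opposite spikes. Two-point limits that depend on the noise level and the phase, but not on an algorithm, are studied in \cite{HLW}.

Duval and Peyr\'e \cite{DP} showed that the support stability of the Beurling-LASSO is governed by the certificate of minimal Euclidean norm. Clustered positive sources are treated in \cite{DDP}. For arbitrarily many complex sources, Li and Tang \cite{LT} obtain the right number of spikes when $\Delta\ge2.5009/n$, using weighted least squares. The separation in \cite{PKP} grows with $S$. Corollary~\ref{cor:many} gives support stability for $\Delta>1.26/n$, although, unlike these two works, it does not quantify the admissible noise.

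Proposition~\ref{prop:stab} adapts known arguments \cite{DP,VPF}, with the three real parameters per spike used in \cite{LT}. Degraux, Peyr\'e, Fadili and Jacques \cite{DPFJ} showed, for the finite-dimensional LASSO, that a non-Euclidean loss selects the certificate of minimal dual norm. Letting $q\to\infty$ to select a solution with few contact points is in the spirit of the P\'olya algorithm in Chebyshev approximation \cite{De}. The new ingredients of the main result are Lemmas~\ref{lem:robust} and~\ref{lem:Lq}.

\subsection{Organization of the paper}

Section~\ref{sec:pre} collects facts on certificates, and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:two} treats two sources, and Section~\ref{sec:conc} concludes. The longer arguments are in the appendices.

\section{Prerequisites}\label{sec:pre}

\subsection{Mathematical notations}

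We view $\C^N$ as a real Euclidean space with $\langle x,p\rangle=\Re(p^*x)$, and write $\cP_n$ for the complex trigonometric polynomials of degree at most $n$. The adjoint of $\Phi$ is $(\Phi^*p)(t)=\sum_k\bar g_kp_ke^{2\pi ikt}$. Its range is $\cP_n$ when no $g_k$ vanishes.

We use the Bernstein--Szeg\H o inequality \cite[Section~5.1]{BE}: a real $f\in\cP_n$ satisfies
\begin{equation}\label{eq:BS}
f'(t)^2\le(2\pi n)^2\big(\|f\|_\infty^2-f(t)^2\big).
\end{equation}

\subsection{Dual certificates}

Let $\cA$ be the real affine space of those $Q$ in the range of $\Phi^*$ that satisfy
\begin{equation}\label{eq:interp}
Q(t_s)=\sigma_s,\qquad\Re\big(\bar\sigma_sQ'(t_s)\big)=0,\qquad s=1,\dots,S,
\end{equation}
and let $\cA_0$ be the solution space of the homogeneous equations. For $Q\in\cA$, the function $1-|Q|^2$ vanishes to second order at each $t_s$. Hence
\[
H_Q=\frac{1-|Q|^2}{\Omega},\qquad\text{where}\quad\Omega(t)=\prod_{s=1}^S\sin^2\pi(t-t_s),
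\]
is a trigonometric polynomial, and it depends continuously on $Q$ and the locations.

\begin{defn}[Certificates]
A polynomial $Q\in\cA$ is a certificate of $\mu_\star$ if $\|Q\|_\infty\le1$, that is, if $H_Q\ge0$. It is non-degenerate if $H_Q>0$. Equivalently, $|Q|<1$ off the spikes and $(|Q|^2)''<0$ at the spikes.
\end{defn}

The second equation in \eqref{eq:interp} follows from the first when $\|Q\|_\infty\le1$. By duality, $\mu_\star$ solves \eqref{eq:P0} if and only if it has a certificate $Q$, and every solution is then supported in $\{|Q|=1\}$. If a sequence of measures with $S$ spikes converges to $\mu_\star$, any limit point of their certificates is a certificate of $\mu_\star$.

Parametrize the measures near $\mu_\star$ as $\mu(\xi)$, where $\xi\in\R^{3S}$ lists the moduli, phases and locations, and $\mu(\xi_\star)=\mu_\star$. Let $J(\xi)$ be the Jacobian of $\xi\mapsto\Phi\mu(\xi)$, and put $J=J(\xi_\star)$. The range of $J$ is the real span of the vectors $\Phi\delta_{t_s}$, $i\Phi\delta_{t_s}$ and $\sigma_s\partial_{t_s}\Phi\delta_{t_s}$. With $e$ the gradient of $\sum_s|c_s|$, which is constant in $\xi$,
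\[
\Phi^*p\in\cA\iff J^\top p=e .
\]
Confluent Vandermonde matrices are invertible, so $J$ is injective if $2S$ consecutive $g_k$ are non-zero. When $J$ is injective, a non-degenerate certificate implies exact recovery.

\subsection{Stability of the regularized estimator}

Let $\|\cdot\|_*$ be the dual of the norm in \eqref{eq:P}, and put $\psi=\frac12\|\cdot\|_*^2$. When $\cA$ is non-empty, let $p_0$ minimize $\psi(p)$ subject to $\Phi^*p\in\cA$.

\begin{prop}\label{prop:stab}
\leavevmode
\begin{enumerate}
\item[(i)] If \eqref{eq:P} is support stable at $\mu_\star$ for some norm, then $\mu_\star$ has a certificate.
\item[(ii)] Suppose that $J$ is injective and that, away from the origin, $\psi$ is $C^2$ with positive definite Hessian. If $\Phi^*p_0$ is a non-degenerate certificate, then \eqref{eq:P} is support stable at $\mu_\star$.
\item[(iii)] If the Beurling-LASSO is support stable at $\mu_\star$, then $\Phi^*p_0$ is a certificate. If moreover $2S+1$ consecutive $g_k$ are non-zero, it is non-degenerate.
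\end{enumerate}
The condition on $\psi$ in (ii) holds for the Euclidean norm and for the norms \eqref{eq:norm}.
\end{prop}

The proof is in Appendix~\ref{app:stab}.

\section{Main Results}\label{sec:main}

\subsection{The stable and noiseless limits coincide}

\begin{thm}[Stability is equivalent to exact recovery]\label{thm:main}
Suppose that no $g_k$ vanishes and that $1\le S\le n$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every measure near $\mu_\star$ is exactly recovered.
\item[(b)] The measure $\mu_\star$ has a non-degenerate certificate.
\item[(c)] There is $q_0$ such that, at every measure near $\mu_\star$, the $q$-Beurling-LASSO is support stable for all even $q\ge q_0$.
\item[(d)] At every measure near $\mu_\star$, the estimator \eqref{eq:P} is support stable for some norm.
\end{enumerate}
The exponent $q_0$ depends neither on $g$ nor on the moduli $|c_s|$. For fixed $n$, it can be chosen uniformly over any compact set of locations and signs on which these conditions hold.
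\end{thm}

\begin{cor}[Multiple point sources]\label{cor:many}
Under the same hypotheses, the following hold.
\begin{enumerate}
\item[(i)] If $\delta>\Delta_0(n,S)$, then for all large even $q$ the $q$-Beurling-LASSO is support stable at every measure with $S$ spikes and $\Delta\ge\delta$. For $n\ge10^3$, this applies to every $\delta>1.26/n$ and any number of spikes.
\item[(ii)] If $0<\delta<\Delta_0(n,S)$, there is a measure with $S$ spikes and $\Delta>\delta$ at which \eqref{eq:P} is not support stable for any norm.
\end{enumerate}
\end{cor}

For two spikes, the stable region is explicit for each phase, and the exponent does not depend on $N$.

\begin{thm}[Two point sources]\label{thm:two}
Suppose that no $g_k$ vanishes, $N\ge5$ and $S=2$.
\begin{enumerate}
\item[(i)] If $(N-1)\Delta>\theta/\pi$, conditions (a)--(d) hold. If $(N-1)\Delta<\theta/\pi$, then $\mu_\star$ does not solve \eqref{eq:P0}, and \eqref{eq:P} is not support stable at $\mu_\star$ for any norm.
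\item[(ii)] For every $\gamma>1$ there is $q_0$, depending only on $\gamma$, such that the $q$-Beurling-LASSO is support stable whenever $q\ge q_0$ is even and
\[
\Delta\ge\frac{\gamma}{N-1}.
\]
\end{enumerate}
\end{thm}

\subsection{The resolution limit of the Beurling-LASSO}

Now let $g$ be real and non-zero, and let $S=2$. The normalized autocorrelations
\[
\kappa(\tau)=\frac{\int|G(f)|^2e^{2\pi if\tau}\dd f}{\int|G(f)|^2\dd f},\qquad
K(t)=\frac{\sum_k|g_k|^2e^{2\pi ikt}}{\sum_k|g_k|^2}
\]
are real and even. For a separation $\beta=2h>0$, write $\kappa_j=\kappa^{(j)}(\beta)$ and $\varsigma=-\kappa''(0)$, and set
\begin{gather}
u_\pm(\tau)=\kappa(\tau-h)\pm\kappa(\tau+h),\qquad
\dot u_\pm(\tau)=-\kappa'(\tau-h)\pm\kappa'(\tau+h),\notag\\
C_\pm=(1\pm\kappa_0)(\varsigma\pm\kappa_2)-\kappa_1^2,\notag\\
c=\frac{2\kappa_1(\kappa_0-\cos\theta)}{(1+\cos\theta)(1-\kappa_0)C_++(1-\cos\theta)(1+\kappa_0)C_-},\label{eq:c}\\
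F_\pm=\frac{1\mp c\kappa_1}{1\pm\kappa_0}\,u_\pm+c\,\dot u_\pm,\qquad
Q^\kappa_{\beta,\theta}=\cos\tfrac\theta2\,F_++i\sin\tfrac\theta2\,F_- .\label{eq:Q}
\end{gather}
The same formulas with $K$ and $\Delta$ in place of $\kappa$ and $\beta$ define a polynomial $Q^K_{\Delta,\theta}$. We call $Q=Q^\kappa_{\beta,\theta}$ non-degenerate if $|Q|<1$ on $\R\setminus\{\pm h\}$ and $(|Q|^2)''(h)<0$. For a closed set of phases $\Theta\subset[0,\pi]$, and with $\sup\emptyset=0$, let
\begin{align*}
\underline\gamma&=\sup\big\{\beta:\ \|Q^\kappa_{\beta,\theta}\|_\infty>1\text{ for some }\theta\in\Theta\big\},\\
\overline\gamma&=\sup\big\{\beta:\ Q^\kappa_{\beta,\theta}\text{ fails to be non-degenerate for some }\theta\in\Theta\big\}.
\end{align*}
These two numbers can differ only through a tangential contact, at which $|Q|$ reaches $1$ or flattens without exceeding $1$.

The limit $N\to\infty$ requires that $K_N(\tau)=K(\tau/N)$ satisfy
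\begin{equation}\label{eq:U}
\sup_{|\tau|\le N/2}\big|K_N^{(j)}(\tau)-\kappa^{(j)}(\tau)\big|\to0,\qquad j=0,1,2,3 .
\end{equation}
This is what \cite[Lemma~10]{FC} derives from the regularity conditions (H1)--(H4) of that paper. We show below that it also holds whenever $|G|^2$ is Riemann integrable, with no decay assumption.

\begin{thm}[Exact criterion for least squares]\label{thm:ls}
\leavevmode
\begin{enumerate}
\item[(i)] If five consecutive $g_k$ are non-zero, the Beurling-LASSO is support stable at $\mu_\star$ if and only if $Q^K_{\Delta,\theta}$ is non-degenerate.
\item[(ii)] Assume \eqref{eq:U}. Then $\overline\gamma<\infty$. If $\gamma>\overline\gamma$ and $N$ is large, the Beurling-LASSO is support stable whenever $\Delta\ge\gamma/N$ and $\theta\in\Theta$. If $0<\gamma<\underline\gamma$, this fails for all large $N$.
\end{enumerate}
\end{thm}

At $\theta=0$ and $\theta=\pi$, formula \eqref{eq:c} gives $c=-\kappa_1/C_+$ and $c=\kappa_1/C_-$. Then $Q^\kappa_{\beta,0}=V_+$ and $Q^\kappa_{\beta,\pi}=iV_-$, where
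\begin{equation}\label{eq:V}
V_\pm=\frac{(\varsigma\pm\kappa_2)u_\pm\mp\kappa_1\dot u_\pm}{C_\pm},\qquad
V_\pm''(h)=\frac{\kappa_2^2-\varsigma^2-\kappa_1\kappa_3}{C_\pm}.
\end{equation}
The constant $\gamma^\star$ of \cite[Theorem~6]{FC} is the supremum of the $\beta$ for which $\|V_\pm\|_\infty>1$ or $V_\pm''(h)\ge0$ for one of the two signs. With $\Theta=\{0,\pi\}$, Theorem~\ref{thm:ls} thus shows that $\gamma^\star$ is sharp for real amplitude ratios, up to tangential contacts.

For other phases, \cite{FC} imposes $Q'(t_s)=0$, following a result of \cite{DP} on real measures. A complex certificate need only satisfy \eqref{eq:interp}, and the difference matters.

\begin{thm}[Complex phases can be worse]\label{thm:counter}
For every $L\ge1$ there is a real band-limited PSF with $|G|^2\in C_c^\infty$ such that $\underline\gamma>L\gamma^\star$ for $\Theta=[0,\pi]$.
\end{thm}

For such a PSF, $G$ is bounded and $\kappa$ is a Schwartz function, so (H1)--(H4) of \cite{FC} hold. It is therefore a counterexample to \cite[Theorem~6]{FC}.

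\begin{thm}[Least squares cannot reach the noiseless limit]\label{thm:gap}
There is an absolute constant $\eps_0>0$ with the following property. For every $n\ge6$ and all coefficients with $|g_k|=|g_{-k}|$, there is a measure with two opposite spikes and $\Delta\ge(1+\eps_0)/(N-1)$ at which the Beurling-LASSO is not support stable.
\end{thm}

Weights can be absorbed into the $g_k$. The last theorem therefore also covers least squares with any symmetric frequency weights, even ones that depend on $N$. Theorems~\ref{thm:counter} and~\ref{thm:gap} are proved in Appendices~\ref{app:counter} and~\ref{app:gap}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has three steps.
\begin{enumerate}
\item If all nearby measures have certificates, then $\mu_\star$ has a non-degenerate one.
\item If some certificate is non-degenerate, then so is the certificate of minimal $L^q$ norm for large $q$.
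\item Proposition~\ref{prop:stab} turns this into support stability.
\end{enumerate}

\subsection{Existence of a non-degenerate certificate}

\begin{lem}\label{lem:robust}
Suppose that no $g_k$ vanishes and that $S\le n$. If every measure near $\mu_\star$ has a certificate, then $\mu_\star$ has a non-degenerate certificate.
\end{lem}

The proof is in Appendix~\ref{app:robust}. If all certificates were degenerate, their contact points would satisfy a linear relation. The coefficients of that relation give a direction in which to move the spikes so that no certificate survives.

\subsection{The certificate of minimal \texorpdfstring{$L^q$}{Lq} norm}

Let $d(t)=\min\{1,\ 2\pi n\min_s|t-t_s|\}$, with distances taken on $\T$.

\begin{lem}\label{lem:Lq}
Let $0<m\le1\le M$, and suppose that $\mu_\star$ has a certificate $Q^\circ$ with
\begin{equation}\label{eq:mM}
|Q^\circ|\le1-md^2,\qquad 2\pi n\int_\T|Q^\circ|^2\dd t\le M .
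\end{equation}
If $q$ is even and $q^{1/4}>\max\{384M/m,\ 2/(\pi n\Delta)\}$, then the element of $\cA$ of minimal $L^q$ norm is a non-degenerate certificate.
\end{lem}

\begin{proof}
Let $Q$ minimize the $L^q$ norm over the compact convex set of certificates. It suffices to show that $Q$ is non-degenerate. Indeed, $Q$ is then interior to this set relative to $\cA$, so it is the minimizer over $\cA$.

We use the variable $x=2\pi nt$ and integrate over one period. Differentiating $\int|Q|^q$ in the direction $Q^\circ-Q$ gives $\int|Q|^{q-1}(|Q^\circ|-|Q|)\dd x\ge0$. For $a,y\ge0$ we have $y^{q-1}(a-y)\le a^q/q$. Therefore
\begin{equation}\label{eq:key}
\int|Q|^{q-1}\big(|Q|-|Q^\circ|\big)_+\dd x
\le\int|Q|^{q-1}\big(|Q^\circ|-|Q|\big)_+\dd x
\le\frac1q\int|Q^\circ|^q\dd x\le\frac Mq .
\end{equation}

Suppose that $Q$ is degenerate, and let $P=1-|Q|^2$. There is a point $\tau$ which is either a double zero of $P$ off the spikes, or a spike at which $P$ vanishes to order at least four. By \eqref{eq:BS}, $|P''|\le4$ and $|P''''|\le16$. The remainder formula for Hermite interpolation gives $P(x)\le2(x-\tau)^2$, and also $P(x)\le\frac{16}{24}(x-\tau)^2(x-x_s)^2$ for every spike $x_s$. Hence
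\begin{equation}\label{eq:flat}
1-|Q(x)|\le P(x)\le2(x-\tau)^2d(x)^2 .
\end{equation}
Put
\[
\eps=q^{-1/4},\qquad D=\max\{d(\tau),\eps\},\qquad\ell=\frac{\eps^2}{4D}\le\frac\eps4,\qquad I=[\tau-\ell,\tau+\ell].
\]
On $I$ we have $d\le2D$, so \eqref{eq:flat} gives $|Q|\ge1-1/(2q)$, and thus $|Q|^{q-1}\ge\frac12$. Since $2\ell^2\le m/2$, it also gives $|Q|-|Q^\circ|\ge md^2/2$ on $I$.

We claim that $\int_Id^2\ge\eps^3/96$. If $d(\tau)\ge\eps$, then $d\ge3D/4$ on $I$, and the integral is at least $9\eps^2D/32$. Otherwise $\ell=\eps/4$, and $I$ lies within $5\eps/4$ of a spike $x_s$. The spikes are more than $4\eps$ apart, so $d(x)=|x-x_s|$ on $I$, and the integral is at least $2\ell^3/3=\eps^3/96$.

Now \eqref{eq:key} yields $m\eps^3/384\le M\eps^4$, which contradicts the choice of $q$.
\end{proof}

\subsection{Conclusion of the proof}

Each of (a) and (d) implies that all measures near $\mu_\star$ have certificates; for (d), this is Proposition~\ref{prop:stab}(i). By Lemma~\ref{lem:robust}, each implies (b). Clearly (c) implies (d).

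Assume (b), and let $\Phi^*p^\circ$ be a non-degenerate certificate. Since $J$ is injective, the orthogonal projection of $p^\circ$ onto $\{p:J(\xi)^\top p=e\}$ is continuous in $\xi$. All measures near $\mu_\star$ therefore have certificates $Q^\circ$ with $H_{Q^\circ}$ bounded below by one positive constant. This proves (a).

Since $1-|Q^\circ|\ge\frac12H_{Q^\circ}\Omega$, these certificates satisfy \eqref{eq:mM} with a common $m$ and with $M=2\pi n$. Lemma~\ref{lem:Lq} and Proposition~\ref{prop:stab}(ii) then give (c). The space $\cA$ depends only on $n$, the locations and the signs, so the same is true of $q_0$. Uniformity on compact sets follows by taking a finite cover. \qed

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Condition (a) holds on the open set $\{\Delta>\Delta_0\}$, and the locations and signs with $\Delta\ge\delta$ form a compact set. This gives the first claim of (i). By \cite[Theorem~2.2]{FG}, for $n\ge10^3$ every complex measure with $\Delta\ge1.26/n$ is exactly recovered. Such a measure has at most $n$ spikes, which gives the second claim. If (ii) failed, then (d), and hence (a), would hold throughout $\{\Delta>\delta\}$, contradicting $\delta<\Delta_0$.
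\end{proof}

\section{The Case of Two Point Sources}\label{sec:two}

After a translation and a global change of phase, the spikes lie at $\pm\Delta/2$ with signs $e^{\pm i\theta/2}$ or $e^{\mp i\theta/2}$. We treat the first case. The second follows by conjugating the polynomials below.

\subsection{Proof of Theorem~\ref{thm:two}}

\emph{Part (i).} If $Q$ is a certificate, apply \eqref{eq:BS} to $f=\Re(\bar\sigma_1Q)$. It shows that $\arccos f$ is $2\pi n$-Lipschitz. This function equals $0$ at $t_1$ and $\theta$ at $t_2$, so $\theta\le2\pi n\Delta$. Together with Proposition~\ref{prop:stab}(i), this proves the negative statement.

Conversely, let $\theta\le2\pi n\Delta$. Put $a=\pi\Delta\le\pi/2$ and $\phi=\theta/(2n)\le\min\{a,\pi/4\}$, and define
\[
A=\frac{\sin\phi}{\sin a},\qquad B=\frac{A^2\cos a}{\cos\phi},\qquad
U(t)=\cos\phi+B(\cos2\pi t-\cos a)+iA\sin2\pi t .
\]
Then $0\le B\le A$ and $U(\pm\Delta/2)=e^{\pm i\phi}$. Expanding the square gives
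\[
|U(t)|^2=1-(A^2-B^2)(\cos2\pi t-\cos a)^2\le1 .
\]
Hence $U^n\in\cP_n$ is a certificate. The condition $\theta<2\pi n\Delta$ is open, so Lemma~\ref{lem:robust} gives (b).

\emph{Part (ii).} Let $n_1=\lceil n/\gamma\rceil$, $n_2=\lfloor(n-n_1)/2\rfloor$ and $\eps=(1-1/\gamma)/4$. For $n\ge n_0(\gamma)$ we have $n_1\ge2$ and $n_2\ge\eps n$. Since $2\pi n_1\Delta\ge\pi$, the construction above gives a certificate $Q_1\in\cP_{n_1}$. The Fej\'er kernel
\[
F(t)=\Big(\frac{\sin\pi(n_2+1)t}{(n_2+1)\sin\pi t}\Big)^2\in\cP_{n_2}
\]
satisfies $0\le F\le1$ and $\int_\T F=1/(n_2+1)$. It also satisfies $1-F(t)\ge m_0\min\{1,n_2|t|\}^2$ for $|t|\le\frac12$, with an absolute constant $m_0>0$. Put
\[
Q^\circ(t)=Q_1(t)\Big[1-\big(1-F(t-t_1)\big)\big(1-F(t-t_2)\big)\Big]\in\cP_n .
\]
This is a certificate. The bracket is at most $F(t-t_1)+F(t-t_2)$, so $2\pi n\int|Q^\circ|^2\le4\pi/\eps$. Every $t$ is at distance at least $1/(4n)$ from the farther spike, so $1-|Q^\circ|\ge m_0^2(\eps/4)^2(\eps d/2\pi)^2$.

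Thus \eqref{eq:mM} holds with constants that depend only on $\gamma$, and Lemma~\ref{lem:Lq} and Proposition~\ref{prop:stab}(ii) apply. The finitely many $n<n_0(\gamma)$ are covered by part (i) and the uniformity in Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:ls}}

\emph{Part (i).} We use the notation of \eqref{eq:c}--\eqref{eq:Q} for the kernel $K$. Up to a positive factor, $C_\pm$ is the Gram determinant of $\Phi(\delta_h\pm\delta_{-h})$ and its derivative in $h$, and the two pairs are orthogonal to each other. So $C_+$ and $C_-$ are both positive exactly when these four vectors are independent over $\C$, and $J$ is then injective. This is the case if four consecutive $g_k$ are non-zero.

Direct substitution gives
\[
F_\pm(h)=1,\qquad F_\pm'(h)=\frac{cC_\pm\pm\kappa_1}{1\pm\kappa_0}.
\]
The value \eqref{eq:c} solves $(1+\cos\theta)F_+'(h)+(1-\cos\theta)F_-'(h)=0$. Hence $Q=Q^K_{\Delta,\theta}$ satisfies \eqref{eq:interp} at $h$. It does so at $-h$ as well, because $Q(-t)=\overline{Q(t)}$.

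The terms of $Q$ that involve $K'$ are $c\,[-e^{i\theta/2}K'(t-h)+e^{-i\theta/2}K'(t+h)]$, with $c$ real. Thus $Q=\Phi^*p$ with $p$ in the range of $J$ and $J^\top p=e$. These two properties characterize the solution of minimal Euclidean norm, so $Q=\Phi^*p_0$. Parts (ii) and (iii) of Proposition~\ref{prop:stab} now give the equivalence.

\emph{Part (ii).} For the kernel $\kappa$ we always have $C_\pm>0$, since a non-zero exponential polynomial cannot vanish on a set of positive measure. By \eqref{eq:U} and the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:tail}
K_N^{(j)}(\tau_N)\to0\quad\text{whenever }\operatorname{dist}(\tau_N,N\mathbb Z)\to\infty,\qquad j\le3 .
\end{equation}

Let $\gamma>\overline\gamma$. Suppose that stability fails along a sequence $N\to\infty$ with $\beta_N=N\Delta\ge\gamma$ and $\theta_N\in\Theta$. We may assume that $\beta_N\to\beta\in[\gamma,\infty]$ and $\theta_N\to\theta$. Write $Q_N=Q^{K_N}_{\beta_N,\theta_N}$. The associated $C_\pm$ have positive limits, so by Proposition~\ref{prop:stab}(ii), $Q_N$ fails to be non-degenerate for large $N$.

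The functions $y\mapsto Q_N(\beta_N/2+y)$ converge locally in $C^2$. Their limit is $Q^\kappa_{\beta,\theta}(\beta/2+y)$ if $\beta<\infty$, and $e^{i\theta/2}\kappa(y)$ otherwise. In both cases the squared modulus of the limit has a negative second derivative at $0$, and is less than $1$ at every other $y\ge-\beta/2$.

Since $|Q_N|$ is even, there must be points $\tau_N\in[0,N/2]$ with $|Q_N(\tau_N)|\ge1$ and $|\tau_N-\beta_N/2|\to\infty$. Modulo $N$, the point $\tau_N$ is at least as far from $-\beta_N/2$ as from $\beta_N/2$. Then \eqref{eq:tail} gives $Q_N(\tau_N)\to0$, a contradiction. The same argument, with $\kappa$ in place of $K_N$ and $\beta\to\infty$, shows that $\overline\gamma<\infty$.

If $\gamma<\underline\gamma$, choose $\beta>\gamma$, $\theta\in\Theta$ and $\tau$ with $|Q^\kappa_{\beta,\theta}(\tau)|>1$. Then $|Q^K_{\beta/N,\theta}(\tau/N)|>1$ for large $N$, and Proposition~\ref{prop:stab}(iii) excludes stability. \qed

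\medskip
It remains to check \eqref{eq:U} when $|G|^2$ is Riemann integrable. It suffices to show that
\[
\sup_{|\tau|\le N/2}\Big|\frac1N\sum_{|k|\le n}\varphi(k/N)e^{2\pi ik\tau/N}-\int_{-1/2}^{1/2}\varphi(f)e^{2\pi if\tau}\dd f\Big|\to0
\]
for real Riemann integrable $\varphi$, and to take $\varphi=f^j|G|^2$. For the indicator of an interval, both terms are $O(1/|\tau|)$ uniformly in $N$, and the convergence is uniform for bounded $\tau$. The general case follows by enclosing $\varphi$ between two step functions whose integrals are close.

\section{Conclusions}\label{sec:conc}

With the fidelity norms \eqref{eq:norm}, TV regularization is support stable throughout the interior of the region of exact recovery. For two sources this gives the optimal limit $1/(N-1)$, whatever the shape of a non-vanishing spectrum. With least squares, the limit depends on the PSF, is determined by \eqref{eq:Q}, and stays bounded away from the optimal one.

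Several quantitative questions remain. As in \cite{DP,FC}, the noise is assumed small, and the admissible level depends on the measure, on $q$ and on the PSF. Our bound on $q_0$ is very large, and the constant $\eps_0$ comes from a compactness argument. Finally, we have not evaluated $\overline\gamma$ over all phases for the PSFs tabulated in \cite{FC}. Theorem~\ref{thm:counter} does not imply that those particular values are wrong.

\appendix

\section{Proof of Proposition~\ref{prop:stab}}\label{app:stab}

\emph{Part (i).} A solution $\hat\mu$ of \eqref{eq:P} has minimal TV norm among the measures with the same image under $\Phi$, so it has a certificate. As $w\to0$, a limit point of these certificates is a certificate of $\mu_\star$.

\emph{Part (ii).} Write $w=\lambda u$, and consider the following equations in $(p,\zeta)\in\C^N\times\R^{3S}$:
\begin{equation}\label{eq:ift}
\nabla\psi(p)+\int_0^1J(\xi_\star+a\lambda\zeta)\zeta\dd a=u,\qquad J(\xi_\star+\lambda\zeta)^\top p=e .
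\end{equation}
At $(\lambda,u)=(0,0)$ they are solved by $p_0\ne0$ and its Lagrange multiplier. The Jacobian there is $\left(\begin{smallmatrix}\nabla^2\psi(p_0)&J\\J^\top&0\end{smallmatrix}\right)$, which is invertible. The implicit function theorem gives a continuous solution for $|\lambda|\le\lambda_0$ and $\|u\|_2\le\alpha$.

Let $\hat\mu=\mu(\xi_\star+\lambda\zeta)$. After decreasing $\lambda_0$ and $\alpha$, the matrix $J(\xi_\star+\lambda\zeta)$ is injective, and $\Phi^*p$ is a non-degenerate certificate of $\hat\mu$ by continuity of $H_Q$. For $\lambda>0$, the first equation in \eqref{eq:ift} says that $z-\Phi\hat\mu=\nabla\psi(\lambda p)$. Every measure $\mu$ satisfies
\[
\tfrac12\|z-\Phi\mu\|^2\ge\langle z-\Phi\mu,\lambda p\rangle-\psi(\lambda p),\qquad
\lambda\|\mu\|_\TV\ge\langle\Phi\mu,\lambda p\rangle .
\]
The sum of the right-hand sides does not depend on $\mu$, and both inequalities are equalities at $\hat\mu$. So $\hat\mu$ solves \eqref{eq:P}. For any other solution $\mu$, the first equality forces $\Phi\mu=\Phi\hat\mu$, and the second forces $\mu$ to be supported on the spikes of $\hat\mu$. Injectivity gives $\mu=\hat\mu$. The error in the parameters is $\lambda\zeta=O(\lambda)$, as required.

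\emph{Part (iii).} Fix $u$ with $\|u\|_2=\alpha$, and take $w=\lambda u$. By stability, the solution is $\hat\mu=\mu(\xi_\star+\lambda\zeta_\lambda)$ with $\zeta_\lambda$ bounded. By optimality, $\Phi^*p_\lambda$ is a certificate of $\hat\mu$, where
\[
p_\lambda=\frac{z-\Phi\hat\mu}{\lambda}=u-J\zeta_\lambda+O(\lambda).
\]
Let $p$ be a limit point as $\lambda\to0$, and let $\Pi$ be the orthogonal projection onto $\ker J^\top$. Then $J^\top p=e$ and $\Pi p=\Pi u$, so $p=p_0+\Pi u$. Hence $\Phi^*(p_0+\Pi u)$ is a certificate of $\mu_\star$ when $\|u\|_2=\alpha$, and by convexity when $\|u\|_2\le\alpha$. In other words, $Q=\Phi^*p_0$ and all nearby elements of $\cA$ are certificates.

Now suppose that $g_{k-S},\dots,g_{k+S}$ are non-zero and that $H_Q(\tau)=0$ for some $\tau$. Then $|Q(\tau)|=1$, and $R(t)=Q(\tau)e^{2\pi ik(t-\tau)}\Omega(t)$ belongs to $\cA_0$. For $\eps>0$ we get $H_{Q+\eps R}(\tau)=-2\eps-\eps^2\Omega(\tau)<0$, a contradiction.

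\emph{The condition on $\psi$.} It is clear for the Euclidean norm. For \eqref{eq:norm}, the function $\psi(p)=\frac12\|\Phi^*p\|_{L^q}^2$ is smooth away from $0$, because $q$ is even. By homogeneity, assume that $Q=\Phi^*p$ has $\|Q\|_{L^q}=1$. The second derivative of $\psi$ in a direction $v\neq0$, with $R=\Phi^*v$, is
\[
\int|Q|^{q-2}|R|^2+(q-2)\Big[\int|Q|^{q-4}\big(\Re(\bar QR)\big)^2-\Big(\int|Q|^{q-2}\Re(\bar QR)\Big)^2\Big].
\]
The first term is positive, and the bracket is non-negative by the Cauchy--Schwarz inequality. \qed

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

Let $\cC$ be the set of certificates of $\mu_\star$. It is non-empty, compact and convex. Suppose that all its elements are degenerate. For $Q\in\cC$, define real numbers $\nu_s,\rho_s,\chi_s$ by
\begin{equation}\label{eq:jets}
Q'(t_s)=i\nu_s\sigma_s,\qquad Q''(t_s)=(-\nu_s^2-\rho_s+i\chi_s)\sigma_s .
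\end{equation}
Then $\rho_s=\frac12(1-|Q|^2)''(t_s)\ge0$. The quantities $\nu_s$, $\chi_s$ and $\nu_s^2+\rho_s$ are real-linear functions of $Q$.

\paragraph{Step 1: a relation between the contact points.}
Fix $Q_0\in\cC$. For $R\in\cA_0$, let $\ell_\tau(R)$ be the value at $\tau$ of the trigonometric polynomial $\Re(\bar Q_0R)/\Omega$. We have
\begin{equation}\label{eq:Hexp}
H_{Q_0+R}(\tau)=H_{Q_0}(\tau)-2\ell_\tau(R)-\big(|R|^2/\Omega\big)(\tau).
\end{equation}
If some $R$ had $\ell_\tau(R)<0$ on the whole zero set of $H_{Q_0}$, then $Q_0+\eps R$ would be non-degenerate for small $\eps>0$. By the separation theorem, some finite convex combination of the forms $\ell_\tau$, with $H_{Q_0}(\tau)=0$, therefore vanishes on $\cA_0$.

Among the points with positive weight, let $Z$ be the set of those that are not spikes, and let $I$ be the set of indices of those that are. Take $Q\in\cC$, and average \eqref{eq:Hexp} with $R=Q-Q_0$. It follows that both $H_Q$ and $|R|^2/\Omega$ vanish at all these points. Thus, for $\tau\in Z$, the value $\sigma_\tau=Q(\tau)$ has modulus one and does not depend on $Q\in\cC$. For $s\in I$, we have $\rho_s=0$, and $\nu_s$ does not depend on $Q\in\cC$.

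A real-linear form on $\cP_n$ that vanishes on $\cA_0$ is a combination of the forms that define $\cA_0$. So there are $m_\tau,m_s>0$ and real $a_s,\varphi_s,b_s$ such that, for all $R\in\cP_n$,
\begin{multline}\label{eq:rel}
\sum_{\tau\in Z}m_\tau\Re\big(\bar\sigma_\tau R(\tau)\big)+\sum_{s\in I}m_s\Re\big(\bar\sigma_s(R''-2i\nu_sR')(t_s)\big)\\
=\sum_{s=1}^S\Big[a_s\Re\big(\bar\sigma_sR(t_s)\big)+\varphi_s\Im\big(\bar\sigma_sR(t_s)\big)+b_s\Re\big(\bar\sigma_sR'(t_s)\big)\Big].
\end{multline}
Here $m_\tau$ and $m_s$ are the convex weights divided by $\Omega(\tau)$ and $\Omega''(t_s)$, so that the left side equals the convex combination on $\cA_0$. Taking $R=Q_0$ gives
\begin{equation}\label{eq:rel0}
\sum_{\tau\in Z}m_\tau+\sum_{s\in I}m_s\nu_s^2=\sum_{s=1}^Sa_s .
\end{equation}

\paragraph{Step 2: moving the spikes.}
Define the following functions on $\cC$:
\[
X(Q)=\sum_{s\notin I}\big[(\varphi_s-b_s\nu_s)^2+b_s^2\rho_s\big]\ge0,\qquad
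Y_s(Q)=\varphi_s-b_s\nu_s+m_s\chi_s\quad(s\in I).
\]
They are all affine in $Q$, by the remark after \eqref{eq:jets}. We claim that for every $\vartheta\in\R^I$,
\begin{equation}\label{eq:claim}
X(Q)+\vartheta\cdot Y(Q)\le0\quad\text{for some }Q\in\cC .
\end{equation}

For $s\notin I$, replace $(t_s,\sigma_s)$ by $(t_s+\eps b_s,\ \sigma_se^{i\eps\varphi_s})$. For $s\in I$, replace it by $(t_s,\ \sigma_se^{i\eps\vartheta_s})$. By hypothesis, the new measure has a certificate $Q_\eps$ for small $\eps>0$. Along a sequence $\eps\to0$, these certificates converge in $\cP_n$ to some $Q\in\cC$. Their parameters $\nu_s^\eps,\rho_s^\eps,\chi_s^\eps$, defined by \eqref{eq:jets} for the new locations and signs, converge to those of $Q$.

We insert $R=Q_\eps$ into \eqref{eq:rel}. For $s\notin I$, Taylor expansion at $t_s+\eps b_s$ gives
\begin{align*}
\bar\sigma_sQ_\eps(t_s)&=1+i\eps(\varphi_s-b_s\nu_s)+o(\eps),\\
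\Re\big(\bar\sigma_sQ_\eps'(t_s)\big)&=\eps\big[b_s(\nu_s^2+\rho_s)-\varphi_s\nu_s\big]+o(\eps).
\end{align*}
For $s\in I$, we have $\bar\sigma_sQ_\eps(t_s)=e^{i\eps\vartheta_s}$ and $\bar\sigma_sQ_\eps'(t_s)=i\nu_s^\eps e^{i\eps\vartheta_s}$. The right side of \eqref{eq:rel} is therefore
\[
\sum_{s=1}^Sa_s+\eps X(Q)+\eps\sum_{s\in I}\vartheta_s(\varphi_s-b_s\nu_s)+o(\eps).
\]
On the left side, $\Re(\bar\sigma_\tau Q_\eps(\tau))\le1$ for $\tau\in Z$. For $s\in I$,
\begin{align*}
\Re\big(\bar\sigma_s(Q_\eps''-2i\nu_sQ_\eps')(t_s)\big)
&=\big[\nu_s^2-(\nu_s^\eps-\nu_s)^2-\rho_s^\eps\big]\cos\eps\vartheta_s-\chi_s^\eps\sin\eps\vartheta_s\\
&\le\nu_s^2-\eps\vartheta_s\chi_s+o(\eps).
\end{align*}
Subtracting \eqref{eq:rel0} and dividing by $\eps$ proves \eqref{eq:claim}.

It follows that the compact convex set $\{(X(Q),Y(Q)):Q\in\cC\}$ contains the origin. Otherwise its point $(X_0,Y_0)$ of smallest norm would satisfy $X_0X+Y_0\cdot Y>0$ on $\cC$. Since $X\ge0$, this would contradict \eqref{eq:claim} for $\vartheta=Y_0/(1+X_0)$.

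From now on, fix $Q\in\cC$ with $X(Q)=0$ and $Y(Q)=0$. For this certificate,
\begin{equation}\label{eq:special}
\varphi_s=b_s\nu_s\ \text{ and }\ b_s\rho_s=0\quad(s\notin I),\qquad
\varphi_s=b_s\nu_s-m_s\chi_s\quad(s\in I).
\end{equation}

\paragraph{Step 3: a contradiction.}
For $R\in\cP_n$, put $f=\Re(\bar QR)$. At a spike $t_s$,
\[
f=\Re(\bar\sigma_sR),\qquad f'=\Re(\bar\sigma_sR')+\nu_s\Im(\bar\sigma_sR).
\]
If $s\in I$, then also $f''=\Re\big(\bar\sigma_s(R''-2i\nu_sR')\big)-\nu_s^2f+\chi_s\Im(\bar\sigma_sR)$ at $t_s$. Substitute these into \eqref{eq:rel}. By \eqref{eq:special}, the terms $\Im(\bar\sigma_sR(t_s))$ cancel. We obtain, with some real $a_s'$,
\begin{equation}\label{eq:Lambda}
\sum_{\tau\in Z}m_\tau f(\tau)+\sum_{s\in I}m_sf''(t_s)=\sum_{s=1}^S\big[a_s'f(t_s)+b_sf'(t_s)\big]
\end{equation}
for every $f=\Re(\bar QR)$ with $R\in\cP_n$. We now exhibit such an $f$ that violates \eqref{eq:Lambda}. Let $P=1-|Q|^2$.

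Suppose first that $P\equiv0$. Then $Q$ is a monomial, so $\bar Q\cP_n$ contains all polynomials with frequencies in $[0,n]$, or all those with frequencies in $[-n,0]$. Since $\Omega$ is real of degree $S\le n$, we may take $f=\Omega$. The left side of \eqref{eq:Lambda} is then positive and the right side is zero.

Suppose now that $P\not\equiv0$. Choose $\tau\in Z\cup\{t_s:s\in I\}$, and let $2j$ be the order of the zero of $P$ at $\tau$. If $\tau\in Z$, put $r=2j-1$. Otherwise $j\ge2$, and we put $r=2j-3$. Let $T(t)=\cot\pi(t-\tau)$. Near $\tau$,
\[
\frac{Q'}{Q}=-\frac{P'}{2|Q|^2}+iv,
\]
where $v$ is real-valued and analytic. Since $1/T$ is a local coordinate at $\tau$, there is a real polynomial $\Lambda$ such that $T^rv-\Lambda(T)$ is bounded near $\tau$. Define
\[
R=T^rQ'-i\Lambda(T)Q .
\]
This function is bounded near $\tau$, because $r\le2j-1$. As a rational function of $e^{2\pi it}$, $T$ has its only pole at $e^{2\pi i\tau}$ and is finite at $0$ and $\infty$. So $R$ has poles only at $0$ and $\infty$, of order at most $n$, which means that $R\in\cP_n$. The corresponding function is
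\[
f=\Re(\bar QR)=-\tfrac12T^rP' .
\]

This $f$ vanishes at every zero of $P$ other than $\tau$. At a spike $t_s\ne\tau$ with $s\in I$ or $b_s\ne0$, we have $\rho_s=0$. There $P\ge0$ vanishes to order at least four, so $f'(t_s)=f''(t_s)=0$. Only the terms at $\tau$ remain in \eqref{eq:Lambda}. If $\tau\in Z$, then $f(\tau)\ne0$. If $\tau$ is a spike, then $f(\tau)=f'(\tau)=0$ and $f''(\tau)\ne0$. In both cases \eqref{eq:Lambda} fails. \qed

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

The ratio $\underline\gamma/\gamma^\star$ is invariant under dilation, so we may use any finite bandwidth. The number $\kappa_3$ enters the curvature of $|Q^\kappa_{\beta,\theta}|$ at the spikes with the coefficient $c\cos\theta$. By \eqref{eq:c}, this coefficient has one sign at $\theta=0$ and $\theta=\pi$, and the opposite sign when $\cos\theta$ lies strictly between $0$ and $\kappa_0$. We exploit this by giving $\kappa'''$ a large logarithmic peak, while barely changing $\kappa$, $\kappa'$ and $\kappa''$.

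\paragraph{The base kernel.}
Let $\kappa^\circ$ have a smooth, even, non-negative and compactly supported Fourier transform, with $\kappa^\circ(0)=1$. Let $V_\pm^\circ$ and $C_\pm^\circ$ be the associated quantities in \eqref{eq:V}. As $\beta=2h\to\infty$, the functions $V_\pm^\circ(h+y)$ converge to $\kappa^\circ(y)$ with two derivatives, uniformly for $y\ge-h$. So there are $b\ge2$ and $m,\delta_0\in(0,1)$ such that, for all $\beta\ge b$, we have $C_\pm^\circ\ge m$, $|\kappa^\circ(\beta)|\le\frac12$, and
\begin{equation}\label{eq:base}
\begin{aligned}
&V_\pm^\circ(h+y)\ge\tfrac12\ \text{ and }\ (V_\pm^\circ)''(h+y)\le-m&&\text{for }|y|\le\delta_0,\\
&|V_\pm^\circ(h+y)|\le1-m&&\text{for the other }y\ge-h .
\end{aligned}
\end{equation}
Since $\kappa^\circ$ is entire and not constant, there is $\beta_0>Lb$ at which neither $\kappa^\circ$ nor its derivative vanishes. Let $\sigma$ be the sign of $(\kappa^\circ)'(\beta_0)$. Fix $\delta\in(0,\delta_0]$ such that $\sigma(\kappa^\circ)'>0$ on $[\beta_0-2\delta,\beta_0+2\delta]$.

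\paragraph{The perturbation.}
For $A>1$, let $\chi$ be the average of the indicators of $[a,aA]$ against a smooth probability density supported in $1<a<2$. Thus $\chi$ is smooth and $0\le\chi\le1$. For $0<\eps<1$, put
\[
\zeta(\tau)=\int_1^\infty\chi(\omega)\,\frac{1+\sigma\sin\beta_0\omega}{\omega^4}\,\cos\omega\tau\dd\omega,\qquad
\kappa=\frac{\kappa^\circ+\eps\zeta}{1+\eps\zeta(0)} .
\]
The Fourier transform of $\kappa$ is smooth, even, non-negative and compactly supported. Taking $G$ to be its square root defines a real PSF.

Below, implied constants do not depend on $A$, $\eps$ or $\beta\ge b$. Let $E(y)=\int\chi(\omega)\omega^{-1}\cos\omega y\dd\omega$. The integrals of $(\cos x)/x$ and $(\sin x)/x$ over any subinterval of $[1,\infty)$ are at most $2$ in absolute value, and $\cos x>0$ on $[0,1]$. Hence $\int\chi(\omega)\omega^{-1}\sin\omega y\dd\omega$ is bounded by $3$, and
\begin{equation}\label{eq:E}
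E\ge-2,\qquad|E(y)|\le2/|y|,\qquad E(0)=\log A,
\end{equation}
where the middle bound follows by integrating by parts. Differentiating under the integral gives, uniformly on $\R$,
\begin{equation}\label{eq:pert}
\begin{aligned}
\kappa^{(j)}&=(\kappa^\circ)^{(j)}+O(\eps),\qquad j\le2,\\
\kappa'''(\tau)&=(\kappa^\circ)'''(\tau)+\eps'\sigma\big[E(\tau-\beta_0)-E(\tau+\beta_0)\big]+O(\eps),
\end{aligned}
\end{equation}
where $\eps'=\eps/(2+2\eps\zeta(0))\in[\eps/6,\eps/2]$.

\paragraph{The real phases.}
For $\beta\ge b$, \eqref{eq:pert} gives $\|V_\pm-V_\pm^\circ\|_\infty=O(\eps)$. For $|y|\le\delta$, the numbers $E(y\pm\beta_0)$ and $E(y+\beta+\beta_0)$ are bounded. So \eqref{eq:V} and \eqref{eq:pert} give
\[
V_\pm''(h+y)=(V_\pm^\circ)''(h+y)-\frac{\eps'\sigma\kappa_1}{C_\pm}\,E(y+\beta-\beta_0)+O(\eps).
\]
If $|\beta-\beta_0|\le2\delta$, then $\sigma\kappa_1>0$ for small $\eps$, and we use $E\ge-2$. Otherwise $|E(y+\beta-\beta_0)|\le2/\delta$. In both cases, $V_\pm''(h+y)\le-m+O(\eps)$.

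Recall that $V_\pm(h)=1$ and $V_\pm'(h)=0$, and likewise for $V_\pm^\circ$. By \eqref{eq:base}, $|V^\circ_\pm(h+y)|\le1-m\delta^2/2$ when $|y|\ge\delta$ and $y\ge-h$. We can therefore fix $\eps>0$, independently of $A$, such that $V_+$ and $V_-$ are non-degenerate for all $\beta\ge b$. Hence $\gamma^\star\le b$. We also take $\eps$ so small that $|\kappa(\beta_0)|$ and $\sigma\kappa'(\beta_0)$ have positive lower bounds independent of $A$.

\paragraph{A complex phase.}
Take $\beta=\beta_0$ and $\cos\theta=\kappa_0/2$. By \eqref{eq:c}, $\sigma c\cos\theta$ equals $\sigma\kappa_1\kappa_0^2/2$ divided by a bounded positive number. It thus has a positive lower bound independent of $A$. Since $\kappa'''(0)=0$, we have $F_\pm''(h)=\pm c\kappa_3+O(1)$ and $F_\pm'(h)=O(1)$. By \eqref{eq:E} and \eqref{eq:pert},
\[
\tfrac12\big(|Q^\kappa_{\beta_0,\theta}|^2\big)''(h)=c\kappa_3\cos\theta+O(1)=\eps'\,(\sigma c\cos\theta)\log A+O(1).
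\]
This is positive for large $A$. Then $|Q^\kappa_{\beta_0,\theta}|$ exceeds $1$ near $h$, and so $\underline\gamma\ge\beta_0>L\gamma^\star$. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

We use the variable $x=2\pi nt$, and place spikes with signs $\pm1$ at $\pm h$, where $h=\pi n\Delta$. Suppose that the theorem is false. Then, for arbitrarily small $\eps>0$, there are $n\ge6$ and coefficients $g_k$ for which stability holds for all $h\in[(1+\eps)\pi/2,\,3\pi]$.

\paragraph{A family of linear inequalities.}
At least two of $g_1,\dots,g_n$ are non-zero. Otherwise, the odd part of the real part of a certificate would be $a\sin\omega x$, with a fixed $\omega$ and $|a|\le1$. It could not equal $1$ at $x=h$ for a whole interval of values of $h$.

Put $e_x(\omega)=\omega^{-1}\sin\omega x$ and $\dot e_h(\omega)=\cos\omega h$. For the kernel $K(x/2\pi n)$,
\[
u_-(x)=\int e_xe_h\dd\nu,\qquad\dot u_-(x)=\int e_x\dot e_h\dd\nu,\qquad
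\nu=\frac{4}{\sum_j|g_j|^2}\sum_{k=1}^n\frac{k^2}{n^2}|g_k|^2\delta_{k/n}.
\]
Define
\[
W(x,h)=W(x,h;\omega,\omega')=\frac{e_x(\omega)\dot e_h(\omega')-e_x(\omega')\dot e_h(\omega)}{\omega^2-\omega'^2}.
\]
This function is entire in all its variables and symmetric in $(\omega,\omega')$. Differentiating $W(h,h)$ in $h$ shows that
\begin{equation}\label{eq:Wdiag}
W(h,h)=\int_0^he_y(\omega)e_y(\omega')\dd y,
\end{equation}
which is positive on $[0,1]^2$ when $0<h\le\pi$.

Let $\varrho$ be the probability measure on $[0,1]^2$ proportional to $(\omega^2-\omega'^2)^2\dd\nu(\omega)\dd\nu(\omega')$. By \eqref{eq:V} and the Cauchy--Binet formula, $C_-V_-(x)$ and $C_-$ are the same positive multiple of $\int W(x,h)W(h,h)\dd\varrho$ and $\int W(h,h)^2\dd\varrho$, respectively.

If $C_->0$, then $V_-=\Phi^*p_0$, as in the proof of Theorem~\ref{thm:ls}, and Proposition~\ref{prop:stab}(iii) gives $\|V_-\|_\infty\le1$. If $C_-=0$, then $W(h,h)=0$ $\varrho$-almost everywhere. In both cases,
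\begin{equation}\label{eq:LP}
\Big|\int W(x,h)W(h,h)\dd\varrho\Big|\le\int W(h,h)^2\dd\varrho,\qquad x\in\R .
\end{equation}
Letting $\eps\to0$ and taking a weak limit, we obtain a probability measure $\varrho$ on $[0,1]^2$ that satisfies \eqref{eq:LP} for all $h\in[\pi/2,3\pi]$. We show that no such measure exists.

\paragraph{The value $h=\pi/2$.}
The identity $e_{3h}+e_h=2e_{2h}\dot e_h$ gives
\[
W(\tfrac{3\pi}2,\tfrac\pi2)+W(\tfrac\pi2,\tfrac\pi2)
=2\cos\frac{\pi\omega}2\,\cos\frac{\pi\omega'}2\cdot\frac{e_\pi(\omega)-e_\pi(\omega')}{\omega^2-\omega'^2}.
\]
As a function of $\omega^2\in[0,1]$, $e_\pi$ has a negative derivative. So this expression is non-positive, and it vanishes only when $\omega=1$ or $\omega'=1$. By \eqref{eq:LP}, its integral against $W(\frac\pi2,\frac\pi2)\dd\varrho$ is non-negative. Hence $\varrho$ is carried by $\{\max(\omega,\omega')=1\}$. By symmetry we may assume that $\omega'=1$, and regard $\varrho$ as a measure in $\omega$. Then
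\[
W(x,h)=\frac{\sin x\cos\omega h-e_x(\omega)\cos h}{1-\omega^2}.
\]
Here and below, quotients are extended by continuity.

\paragraph{The values $h=3\pi/2$ and $h=5\pi/2$.}
Let $x_j=(j+\frac12)\pi$ for $j\ge0$, and let $l\in\{1,2\}$. By \eqref{eq:LP}, the function
\[
h\mapsto\int W(h,h)\big[W(h,h)-(-1)^{j+l}W(x_j,h)\big]\dd\varrho
\]
is non-negative near $h=x_l$. The bracket vanishes identically at $h=x_l$, so the derivative of this function vanishes there. Using \eqref{eq:Wdiag}, this reads
\[
\int\frac{\cos\omega x_l}{1-\omega^2}\cdot\frac{(-1)^le_{x_l}(\omega)-(-1)^je_{x_j}(\omega)}{1-\omega^2}\dd\varrho=0 .
\]
Subtracting the identities for $j$ and $j-1$ gives
\[
\int\frac{\sin j\pi\omega}{\sin\pi\omega}\,\Psi_l(\omega)\dd\varrho=0\quad(j\ge1),\qquad
\Psi_l(\omega)=\frac{\cos\omega x_l}{1-\omega^2}\cdot\frac{\cos(\pi\omega/2)}{1-\omega^2}\cdot\frac{\sin\pi\omega}{\omega}.
\]
The functions $\sin j\pi\omega/\sin\pi\omega$ span the polynomials in $\cos\pi\omega$, which are dense in $C[0,1]$. So $\Psi_1=\Psi_2=0$ $\varrho$-almost everywhere. On $[0,1)$, the only zero of $\Psi_1$ is $1/3$, and $\Psi_2(1/3)\ne0$. Therefore $\varrho$ is the point mass at $\omega=1$.

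\paragraph{The value $h=\pi$.}
At $\omega=\omega'=1$ we have $W(x,\pi)=\frac12(\sin x-x\cos x)$. This is unbounded in $x$, while $W(\pi,\pi)=\pi/2$. That contradicts \eqref{eq:LP}. \qed

\end{document}
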